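# The Optimal Controller for Witsenhausen's Counterexample: The Number of Steps and the Exact Region of Affine Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Witsenhausen's counterexample is a two-stage control problem with control weight $k^2$ and a Gaussian initial state of variance $\sigma^2$. An optimal first controller is known to exist and to be strictly increasing, and numerical work has long suggested that it is a staircase. To our knowledge, however, it was not known to have even one jump, and no bound on the number of jumps was available.

The first main result counts the jumps by counting zeros of a Gaussian convolution. For $k<2$, the interval $[-\sigma,\sigma]$ contains $O(\sigma/\sqrt{\log(4/k)})$ jumps. As $k\to0$ with $\sigma^2\gg\log(1/k)$, their number is asymptotic to $\sigma/(2\sqrt{\log(1/k)})$, and the optimal cost is asymptotic to $\frac43k^2\log(1/k)$. The second result determines exactly when an affine controller is optimal. On the classical curve $k\sigma=1$, this happens if and only if $k^2\ge27/16$. The third result shows that, in an explicit region containing the standard benchmark, every optimal controller has infinitely many jumps.

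## I. Introduction

Let $X_0\sim\mathcal N(0,\sigma^2)$ and $Z\sim\mathcal N(0,1)$ be independent. A first controller moves the state to $X=f(X_0)$, and a second controller estimates the new state from $Y=X+Z$. For $k,\sigma>0$, the optimal cost is
$$
J^\star=\min_{f,g}\ k^2\,\mathbb E\big[(X-X_0)^2\big]+\mathbb E\big[(X-g(Y))^2\big],\tag{1}
$$
where $f$ and $g$ range over Borel functions. We call a minimizing $f$ an *optimal controller*.

Witsenhausen [1] showed in 1968 that the minimum is attained. He also showed that affine controllers can fail to attain it, although the system is linear, the cost quadratic and the noise Gaussian. Wu and Verdú [2] proved that an optimal controller is strictly increasing and has a real analytic left inverse. This description fits both a straight line and a staircase with sloped treads, and it leaves a basic question unanswered:

*For which $(k,\sigma)$ is the optimal controller affine, and otherwise how many steps does it have?*

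We answer the first half completely. For the second half, we give an upper bound for all parameters and the exact asymptotic count for small $k$.

### A. Prior Work

Witsenhausen's example has $k\sigma=1$ with $k$ small. On the same curve, Mitter and Sahai [3] showed that quantizers beat affine controllers by an unbounded factor. Grover, Park and Sahai [4] proved that the better of lattice and linear strategies is always within a constant factor of $J^\star$. Information-theoretic bounds for the vector version appear in [5].

The closest earlier work is [2]. It shows that affine controllers are asymptotically optimal as $\sigma\to0$, and strictly suboptimal for $k<0.564$ and large $\sigma$. It leaves open whether they are strictly suboptimal for all parameters.

Evidence for a staircase comes mainly from computations at the benchmark $k=0.2$, $\sigma=5$ [6]–[8]. Ajorlou and Jadbabaie [9] proved that certain sloped quantizers are locally optimal. Since (1) is not convex, this does not describe the global optimum.

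Our counting method is due to Dytso, Yagli, Poor and Shamai [10]. They bounded the number of mass points of the optimal input of the amplitude-constrained Gaussian channel by passing to the zeros of a Gaussian convolution and applying a lemma of Tijdeman [11]. Related zero counts appear in mixture estimation [12]. Applied to (1) on a single disc, the method gives a quadratic bound. We reach the correct order by using many discs whose radii are set by the local cost, so that $J^\star$ itself controls the total count.

### B. Contributions and Paper Outline

1. Section II states the three main results.
2. Section III proves the upper bounds on the number of jumps by counting zeros.
3. Section IV proves the asymptotic formulas for the number of jumps and for $J^\star$.
4. Section V lists what remains open.
5. Appendices A and B determine the affine region and prove that there can be infinitely many jumps. They use a change of measure and a perturbation on rare events rather than zero counting.

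### C. Notation

The standard normal density and tail function are $\phi$ and $Q$. Logarithms are natural, $D(\cdot\|\cdot)$ is relative entropy, and $\|U\|=\mathbb E[U^2]^{1/2}$. The letters $c,C$ denote positive absolute constants, and $C_\lambda$ depends only on $\lambda$. For $k<2$ we put
$$
L=\sqrt{\log(4/k)} .
$$

An optimal controller agrees almost everywhere with a nondecreasing right-continuous function (Lemma 1), and we always use this version. A *jump* is a point $a$ with $f(a-)<f(a+)$. Its *gap* is the interval $(f(a-),f(a+))$, and its *height* is the length of the gap. The number of jumps in a set $I$ is $\mathrm N(I)$.

## II. Main Results

**Theorem 1.** *Let $0<k<2$ and $\sigma>0$. For all $R>0$ and $\lambda\ge1$, every optimal controller satisfies*
$$
\mathrm N([-R,R])\le C\,(R^2+\sigma^2+L^2),\tag{2}
$$
$$
\mathrm N([-\lambda\sigma,\lambda\sigma])\le C_\lambda\,\frac{\sigma}{L}.\tag{3}
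$$
*Moreover, suppose that $k\to0$ and $\sigma/L\to\infty$. Then, for every fixed bounded interval $I$ of length $|I|>0$ and every choice of optimal controllers,*
$$
\mathrm N(\sigma I)=(1+o(1))\,\frac{\sigma|I|}{4L},\tag{4}
$$
$$
J^\star=\Big(\frac43+o(1)\Big)k^2L^2.\tag{5}
$$

*Remark 1.* By (4), the bound (3) has the correct order in both parameters. The limit includes the regime $k\sigma=1$ of [1], [3]. Formula (5) replaces the constant-factor approximation of [4] by the exact constant in this limit.

The next two theorems use the function
$$
\kappa(u)=u(2-u)(1+u)^2,
$$
which increases from $0$ to $4$ on $[0,1]$. For $k<2$, let $u_k\in(0,1)$ solve $\kappa(u_k)=k^2$.

**Theorem 2.** *An affine controller is optimal if and only if either $k\ge2$, or $k<2$ and*
$$
\sigma\le\frac1{(2-u_k)\sqrt{1-u_k^2}}.\tag{6}
$$
*In these cases the optimal controller is unique.*

*Remark 2.* In particular, the optimal controller is linear whenever $\sigma\le1/2$. The boundary of (6) meets the curve $k\sigma=1$ at $u_k=1/2$. On that curve, the problem is therefore a counterexample exactly when $k^2<27/16$.

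**Theorem 3.** *Suppose that $k<2$ and*
$$
\sigma>\frac1{(2-u_k)(1-u_k)}.\tag{7}
$$
*Then every optimal controller has infinitely many jumps. More precisely, there is a $\Lambda>1$ such that $[A,\Lambda A]$ and $[-\Lambda A,-A]$ each contain a jump for all large $A$.*

*Remark 3.* For $k=0.2$, the right sides of (6) and (7) are about $0.505$ and $0.515$. Hence no staircase with finitely many steps solves the benchmark $\sigma=5$. Theorems 2 and 3 also show that optimal controllers are continuous for every $\sigma$ if and only if $k\ge2$.

## III. Proof of the First Part of Theorem 1

### A. Equations Characterizing the Jumps

Fix an optimal controller $f$. Let $p_\tau$ be the density of $X+\sqrt\tau Z$, and write $p=p_1$. The optimal second controller is $g(y)=\mathbb E[X|Y=y]$. It is nondecreasing because $g'(y)=\operatorname{Var}(X|Y=y)$. Define
$$
\psi(y)=y-g(y)=-\frac{p'(y)}{p(y)},\qquad r(x)=\int(x-g(y))^2\phi(y-x)\,dy,
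$$
$$
h(x)=x+\frac{r'(x)}{2k^2},\qquad v(a)=\min_{x}\Big((x-a)^2+\frac{r(x)}{k^2}\Big)^{1/2}.
$$
Thus $k^2v(a)^2$ is the least cost available to the initial state $a$ when $g$ is held fixed.

The following lemma holds for all $k,\sigma>0$. Part (b) is essentially contained in [1], [2], and (8) is a variant of a standard score bound [13].

**Lemma 1.**

*(a) For all $y$,*
$$
\psi(y)^2\le4\log\frac{\sqrt2\,p_2(y)}{p(y)}.\tag{8}
$$
*Consequently $\psi(y)=O(1+|y|)$, $r(x)=O(1+x^2)$, and $r$ extends to an entire function.*

*(b) After a change on a null set, $f$ is strictly increasing and right-continuous. Both $f(a-)$ and $f(a+)$ attain the minimum defining $v(a)$, and $h(f(a\pm))=a$. The gaps are disjoint, and each contains a zero of*
$$
F=r''+2k^2=2k^2h'.
$$

*(c) The function $v$ is $1$-Lipschitz, $\mathbb E[v(X_0)^2]=J^\star/k^2$, and*
$$
|f(a\pm)-a|\le v(a)\le|a|+2\sigma,\qquad r(f(a\pm))\le k^2v(a)^2.\tag{9}
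$$

*Proof.* (a) Since $\psi(y)=\mathbb E[Z|Y=y]$, Jensen's inequality gives
$$
e^{\psi(y)^2/4}\le\mathbb E[e^{Z^2/4}|Y=y]=\sqrt2\,p_2(y)/p(y).
$$
The density $p_2$ is bounded and $p(y)e^{y^2}$ is bounded below, which gives the growth bounds. The integral defining $r$ then converges locally uniformly for complex $x$.

(b) Let $M(a)$ be the nonempty compact set of minimizers of $x\mapsto k^2(x-a)^2+r(x)$. For $a<a'$, adding the two optimality inequalities gives $\max M(a)\le\min M(a')$. Hence $M(a)$ is a singleton for all but countably many $a$.

The cost equals $\mathbb E[k^2(X-X_0)^2+r(X)]$, so optimality forces $f(a)=\max M(a)$ almost everywhere. Take this version. Limits of minimizers are minimizers, so $f(a-)=\min M(a)$ and $f(a+)=f(a)$. The first-order condition is $h=a$ on $M(a)$, which makes $f$ strictly increasing. Rolle's theorem gives a zero of $h'$ in each gap.

(c) The function $v$ is a minimum of $1$-Lipschitz functions. The choice $f\equiv0$ shows that $J^\star\le k^2\sigma^2$, so $v(a)\le\mathbb E[v(X_0)]+\mathbb E|X_0-a|\le|a|+2\sigma$. The other statements follow from (b). ∎

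We also need the cost of the quantization strategy of [3], [4].

**Lemma 2.** *For $k<2$ we have $J^\star\le Ck^2L^2$. If $k\to0$ and $\sigma/L\to\infty$, then $J^\star\le(\frac43+o(1))k^2L^2$.*

*Proof.* Let both controllers round to the nearest point of $4L\mathbb Z$. The second-stage cost is at most
$$
4\,\mathbb E[Z^2;|Z|\ge2L]\le CLe^{-2L^2}\le Ck^2L.
$$
The first-stage cost is at most $4k^2L^2$. If $\sigma/L\to\infty$, the fractional part of $X_0/(4L)$ becomes uniform, so this cost is $(1+o(1))k^2(4L)^2/12$. ∎

### B. Counting the Zeros in a Window

For $\sigma\le1/2$ there are no jumps by Theorem 2, whose proof does not use Theorem 1. In the rest of Sections III and IV we therefore assume $k<2$ and $\sigma\ge1/2$.

We use the following case of Tijdeman's lemma.

**Lemma 3 ([11, Lemma 1]).** *If $F\not\equiv0$ is entire, the number of its zeros in the disc $|z-x|\le R$ is at most*
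$$
\frac1{\log2}\,\log\frac{\max_{|z-x|\le5R}|F(z)|}{\max_{|z-x|\le R}|F(z)|}.
$$

**Lemma 4.** *Let $a\in\mathbb R$, $x=f(a)$ and $\ell\ge1+v(a)$. Then*
$$
\mathrm N([a-3\ell,a+3\ell])\le C\Big(\ell^2+L^2+\log\big(1+a^2/\sigma^2+\sigma p_4(x)\big)\Big).\tag{10}
$$

*Proof.* If $|a'-a|\le3\ell$, then $|f(a'\pm)-x|\le v(a')+3\ell+v(a)\le8\ell$. By Lemma 1(b), it suffices to count the zeros of $F$ in the disc $|z-x|\le8\ell$.

We first bound $\max|F|$ from below. For some $\xi\in[x-2\ell,x+2\ell]$,
$$
4\ell^2r''(\xi)=r(x+2\ell)+r(x-2\ell)-2r(x)\ge-2k^2\ell^2,
$$
where the inequality uses $r\ge0$ and (9). Hence
$$
F(\xi)\ge k^2.\tag{11}
$$

For the upper bound, the event $|X_0-a|\le1$ has probability at least $c\sigma^{-1}e^{-a^2/\sigma^2}$, because $\sigma\ge1/2$. On this event $|X-x|\le2\ell$. Therefore
$$
p(y)\ge c\sigma^{-1}\exp\big(-a^2/\sigma^2-(y-x)^2-4\ell^2\big).
$$
Inserting this in (8) and using $\log w\le w$ gives
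$$
\psi(y)^2\le C\big(\ell^2+a^2/\sigma^2+(y-x)^2+\sigma p_2(y)\big).
$$
For complex $z$ with $|z-x|\le41\ell$, we have
$$
|\phi(y-z)|\le e^{C\ell^2}e^{-(y-x)^2/4},\qquad|z-g(y)|^2\le C\big(\ell^2+(y-x)^2+\psi(y)^2\big).
$$
Since $\int p_2(y)e^{-(y-x)^2/4}dy=\sqrt{4\pi}\,p_4(x)$, integration yields
$$
|r(z)|\le e^{C\ell^2}\big(1+a^2/\sigma^2+\sigma p_4(x)\big).\tag{12}
$$
By Cauchy's estimate, $F$ obeys a bound of the same form on $|z-x|\le40\ell$. Lemma 3 with $R=8\ell$, together with (11), proves (10). ∎

### C. Jumps of Large Cost

Fix $\lambda\ge1$ and put $\ell(a)=1+v(a)$. For $H\ge1$ define the compact set
$$
E_H=\{a\in[-\lambda\sigma,\lambda\sigma]:\ \ell(a)\ge H\}.
$$

**Lemma 5.** *On $[-\lambda\sigma,\lambda\sigma]$ we have $\ell\le C_\lambda(\sigma L^2)^{1/3}$. The set $E_H$ can be covered by at most $C_\lambda\sigma L^2/H^3$ intervals of total length at most $C_\lambda\sigma L^2/H^2$. Moreover,*
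$$
\mathrm N(E_H)\le C_\lambda\sigma\Big(\frac{L^2}{H}+\frac{L^4}{H^3}+\frac{L}{H^{3/2}}\Big).\tag{13}
$$

*Proof.* Consider disjoint windows $[a_j-\ell_j,a_j+\ell_j]$ with $|a_j|\le\lambda\sigma$ and $\ell_j=\ell(a_j)$. By (9) they lie in $S=[-(2\lambda+4)\sigma,(2\lambda+4)\sigma]$. On the middle half of the $j$th window, $\ell\ge\ell_j/2$. Hence
$$
\sum_j\ell_j^3\le4\int_S\ell(a)^2\,da\le C_\lambda\sigma\,\mathbb E[\ell(X_0)^2]\le C_\lambda\sigma L^2,\tag{14}
$$
where the second inequality uses the lower bound on the density of $X_0$ over $S$, and the third uses Lemmas 1(c) and 2. Taking a single window proves the first claim.

Now choose windows greedily. Let $a_j$ maximize $\ell$ among the points $a\in E_H$ with $|a-a_i|\ge3\ell_i$ for all $i<j$. The process stops after finitely many steps, say $m$. The windows are disjoint because the $\ell_j$ are nonincreasing, and the intervals $[a_j-3\ell_j,a_j+3\ell_j]$ cover $E_H$. Since $\ell_j\ge H$, (14) gives
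$$
\sum_{j\le m}\ell_j^{\,q}\le C_\lambda\sigma L^2H^{q-3},\qquad q=0,1,2.\tag{15}
$$
The cases $q=0,1$ prove the covering statement.

Each point $x_j=f(a_j)$ lies in its window, at distance at least $1$ from the ends. The $x_j$ are thus $2$-separated, and so $\sum_jp_4(x_j)\le C$. Therefore
$$
\begin{aligned}
\mathrm N(E_H)&\le C_\lambda\sum_{j\le m}\Big(\ell_j^2+L^2+\sqrt{\sigma p_4(x_j)}\Big)\\
&\le C_\lambda\Big(\sum_{j\le m}\ell_j^2+mL^2+\sqrt{m\sigma}\Big),
\end{aligned}
$$
where the first line follows from Lemma 4 and $\log(1+w)\le\sqrt w$, and the second from the Cauchy–Schwarz inequality. Substituting (15) gives (13). ∎

### D. Jumps of Small Cost

**Lemma 6.** *For all sufficiently small $k$, uniformly in $\sigma$ and $f$:*

*(a) $f$ is $2k^2$-Lipschitz on every interval that contains no jump and on which $v\le L^4$;*

*(b) every jump $a$ with $v(a)\le L^4$ has height at least $(4-o(1))L$ as $k\to0$.*

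*Proof.* Put $\varepsilon=k^2L^8$, which tends to $0$. With $\eta=x-g(x+Z)$, a shift of the Gaussian gives
$$
r(x+w)=\mathbb E\big[(\eta+w)^2e^{wZ-w^2/2}\big].
$$
Differentiating twice at $w=0$,
$$
r''(x)=2+4\,\mathbb E[\eta Z]+\mathbb E[\eta^2(Z^2-1)]\ge2-4\sqrt{r(x)}-r(x).
$$
In particular,
$$
r(x)\le\tfrac1{20}\quad\Longrightarrow\quad h'(x)\ge\tfrac1{2k^2}.\tag{16}
$$
In (a), the image of the interval under $f$ is an interval on which $r\le\varepsilon$. Since $h(f(a))=a$, the claim follows from (16).

For (b), let $x_\pm=f(a\pm)$ and $d=x_+-x_-$. Le Cam's two-point argument gives
$$
2\varepsilon\ge r(x_-)+r(x_+)\ge\frac{d^2}2\int\min_\pm\phi(y-x_\pm)\,dy=d^2Q(d/2).\tag{17}
$$
Suppose that $d\le1$. Then $d^2\le7\varepsilon$. For $x$ in the gap we have $\phi(y-x)\le e^{1/8}\sum_\pm\phi(y-x_\pm)$, so
$$
r(x)\le e^{1/8}\sum_\pm\big(2r(x_\pm)+2d^2\big)\le40\varepsilon.
$$
By (16), $h'$ has no zero in the gap, which contradicts Lemma 1(b).

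Hence $d>1$, and (17) gives $Q(d/2)\le2\varepsilon$. It follows that $d\ge(1-o(1))\sqrt{8\log(1/\varepsilon)}=(4-o(1))L$. ∎

### E. Proof of the Bounds in (2) and (3)

Lemma 4 with $a=0$ and $\ell=1+2\sigma+R$ gives (2).

For small $k$, take $H=L^4$ in Lemma 5, so that $\mathrm N(E_H)\le C_\lambda\sigma/L^2$. Let $I\subset[-\lambda,\lambda]$ be an interval. By (9), the heights of the jumps in $\sigma I$ sum to at most $\sigma|I|+2\sup_{\sigma I}v$. Lemma 6(b) then gives
$$
\mathrm N(\sigma I)\le\frac{\sigma|I|+2\sup_{\sigma I}v}{(4-o(1))L}+C_\lambda\frac\sigma{L^2}.\tag{18}
$$
Since $v\le(\lambda+2)\sigma$ on $\sigma I$, this proves (3) for $k$ below an absolute constant $k_0$. For $k_0\le k<2$, the quantity $L$ lies between positive absolute constants, and (3) follows from (13) with $H=1$. ∎

## IV. Proof of the Asymptotic Formulas in (4) and (5)

Consider a sequence of parameters and optimal controllers with $k\to0$ and $\sigma/L\to\infty$.

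### A. An Upper Bound on the Count

Lemma 5 gives $\sup_{\sigma I}v=o(\sigma)$ for every bounded interval $I$. Thus (18) becomes
$$
\mathrm N(\sigma I)\le(1+o(1))\frac{\sigma|I|}{4L}.\tag{19}
$$

### B. Connecting the Count to the Cost

Remove from $\sigma I$ the cover of $E_{L^4}$ given by Lemma 5, and cut what remains at the jumps. This leaves at most $\mathrm N(\sigma I)+o(\sigma/L)$ intervals, of total length $(1-o(1))\sigma|I|$.

On each of them, $a-f(a)$ increases at rate at least $1-2k^2$, by Lemma 6(a). An interval of length $b$ therefore contributes at least $(1-2k^2)^2b^3/12$ to $\int(a-f(a))^2da$. By convexity of $b\mapsto b^3$,
$$
\int_{\sigma I}(a-f(a))^2da\ge(1-o(1))\frac{(\sigma|I|)^3}{12\,\big(\mathrm N(\sigma I)+o(\sigma/L)\big)^2}.\tag{20}
$$

### C. Matching the Bounds

Fix a bounded interval $I_0$. Pass to a subsequence along which $4L\,\mathrm N(\sigma I_0)/(\sigma|I_0|)\to\nu_0$ and $3J^\star/(4k^2L^2)\to j$. By (19) and Lemma 2, $\nu_0\le1$ and $j\le1$.

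Partition a large interval $[-\lambda,\lambda]$ into finitely many intervals $I$, some of which partition $I_0$. Along a further subsequence, each ratio $4L\,\mathrm N(\sigma I)/(\sigma|I|)$ has a limit $\nu_I\le1$, and $\sum_{I\subset I_0}|I|\nu_I=|I_0|\nu_0$. Then
$$
j\ \ge\ \sum_I\frac{|I|\inf_I\phi}{\nu_I^2}\ \ge\ \sum_I|I|\inf_I\phi+2(1-\nu_0)|I_0|\inf_{I_0}\phi,
$$
where the first inequality follows from (20), and the second from $\nu^{-2}\ge1+2(1-\nu)$.

The last sum approaches $1$ when $\lambda$ is large and the partition is fine. Hence $j=1$ and $\nu_0=1$. This holds for every subsequential limit, which proves (4) and (5). ∎

## V. Concluding Remarks

The region in which Witsenhausen's problem is a counterexample has been determined exactly. For small $k$ and $\sigma\gg L$, the optimal controller has been shown to be a staircase with one step per length $(4+o(1))L$ on the scale of the initial state. Zero counting supplies what cost estimates alone do not: it excludes large numbers of small jumps in places where the second controller is unreliable.

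Two questions are not settled here. First, for $\sigma$ between the thresholds (6) and (7), the optimal controller is not affine, but we have not proved that it is discontinuous. Second, under (7) the growth of $\mathrm N([-R,R])$ as $R\to\infty$ is only located between the orders $\log R$ and $R^2$.

## Appendix A: Proof of Theorem 2

For $u\in(0,1)$, put $\rho=1-u^2$ and $\theta=\rho/\sqrt{k^2+\rho^2}$. Since $\kappa(u)+\rho^2=(1+u)^2$,
$$
\kappa(u)\le k^2\iff(1+u)^2\le k^2+\rho^2\iff\theta\le1-u,\tag{21}
$$
and equality holds in all three at once.

Write $X_0=\sigma G$. With the best $g$, the affine controller $X=tG+m$ has cost $J_t+k^2m^2$, where
$$
J_t=k^2(\sigma-t)^2+\frac{t^2}{1+t^2}.
$$
Set $s=\sqrt{1+t^2}$ and $u=t/s$, so that $\rho=1/s^2$. The stationary points of $J_t$ are the solutions of
$$
\sigma=t\,(1+\rho^2/k^2),\tag{22}
$$
and they are positive. When $k^2=\kappa(u)$, the right side of (22) equals $1/((2-u)\sqrt{1-u^2})$.

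### A. Sufficiency

Under the hypothesis of the theorem, the intermediate value theorem gives a solution of (22) with $\kappa(u)\le k^2$. Write an arbitrary controller of finite cost as $X=tG+U$, where $U$ is a function of $G$. By orthogonality,
$$
\|X-\mathbb E[X|Y]\|^2=\rho^2\|X\|^2+u^4-\big\|\mathbb E[X-u^2Y\,|\,Y]\big\|^2 .
$$
Let $W=sG-uY$, so that $X-u^2Y=U+uW$. Adding the first-stage cost and completing the square with (22), the total cost is
$$
J=J_t+(k^2+\rho^2)\|U\|^2-\big\|\mathbb E[U+uW\,|\,Y]\big\|^2.\tag{23}
$$

The law of $(G,Y)$ has relative entropy $\|U\|^2/2$ with respect to its law when $U=0$. The map $(G,Y)\mapsto(W,Y)$ is a bijection. When $U=0$, the variable $W$ is standard normal and independent of $Y\sim\mathcal N(0,s^2)$. The chain rule and the bound $D(P\|\mathcal N(0,1))\ge\frac12(\int w\,dP)^2$ give
$$
\|\mathbb E[W|Y]\|^2+2D\big(P_Y\|\mathcal N(0,s^2)\big)\le\|U\|^2.\tag{24}
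$$
Consequently,
$$
\big\|\mathbb E[U+uW\,|\,Y]\big\|\le(1+u)\|U\|.\tag{25}
$$
Now (21) and (23) give $J\ge J_t$.

Suppose that an optimal controller has $\|U\|>0$. Then (25) is an equality, and (24) forces $Y\sim\mathcal N(0,s^2)$. Thus $X\sim\mathcal N(0,t^2)$. Since $f$ is increasing, $X=tG$, a contradiction. This proves uniqueness.

*Remark 4.* Inequality (25) is a form of the known bound on Fisher information by Wasserstein distance along the Ornstein–Uhlenbeck flow. See [14] for such estimates for general gradient flows.

### B. Necessity

A rare initial state can be sent to a location that the output otherwise visits even more rarely. It is then recovered almost without error. This device resembles flash signaling [15].

**Lemma 7.** *Fix $k$, $\sigma$ and an optimal controller. Let $a,b>0$ and $R_n\to\infty$, and suppose that*
$$
\liminf_n\frac1{R_n^2}\log\frac1{p(R_nb)}\ge\frac{a^2}{2\sigma^2}.
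$$
*Then $\limsup_nv(R_na)/R_n\le|a-b|$.*

*Proof.* Write $R=R_n$ and fix $a'\in(0,a)$. Let $A=[Ra',Ra'+1]$ and $B=[Rb-\sqrt R,Rb+\sqrt R]$. Since $(\log p)'=-\psi=O(R)$ on $B$,
$$
\mathbb P(X_0\in A)=e^{-R^2(a'^2/(2\sigma^2)+o(1))},\qquad\mathbb P(Y\in B)\le e^{-R^2(a^2/(2\sigma^2)-o(1))}.
$$
Redefine $f$ on $A$, and $g$ on $B$, to equal $Rb$.

On the event $X_0\notin A$, the expected cost rises by at most
$$
\mathbb E[(X-Rb)^2;Y\in B]\le\mathbb E\big[(|Z|+\sqrt R)^2;Y\in B\big],
$$
where $X$ and $Y$ refer to the original controller. By Hölder's inequality this is $O(R\,\mathbb P(Y\in B)^{1-\delta})$ for every $\delta\in(0,1)$. Taking $\delta$ small shows that it is $o(\mathbb P(X_0\in A))$.

Given $X_0\in A$, the old cost is $k^2v(X_0)^2$. The new cost is
$$
k^2(Rb-X_0)^2+\mathbb E\big[(Rb-g(Rb+Z))^2;|Z|>\sqrt R\,\big]=k^2R^2(b-a')^2+o(R^2).
$$
Optimality therefore gives $v(Ra')\le R|a'-b|+o(R)$. Let $a'\uparrow a$ and use that $v$ is $1$-Lipschitz. ∎

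Suppose now that $k<2$ and that an affine controller is optimal. Then $m=0$ and (22) holds. Here $Y\sim\mathcal N(0,s^2)$ and $r(x)=\rho^2x^2+u^4$, so $v(a)=\theta|a|+O(1)$.

Apply Lemma 7 with $a=\sigma/t=1/(1-\theta^2)$ and $b=1/u$. Its hypothesis holds with equality, so $\theta a\le|a-b|$. Since $b>1>a(1-\theta)$, we obtain $b\ge a(1+\theta)=1/(1-\theta)$.

Thus $\theta\le1-u$. By (21), $\kappa(u)\le k^2$, and so $u\le u_k$. Finally, (22) gives
$$
\sigma\le t\Big(1+\frac{\rho^2}{\kappa(u)}\Big)=\frac1{(2-u)\sqrt{1-u^2}}\le\frac1{(2-u_k)\sqrt{1-u_k^2}}.\qquad∎
$$

## Appendix B: Proof of Theorem 3

The controller $a\mapsto-f(-a)$ is also optimal, so it suffices to treat the positive axis. Suppose that for every $n$ there is an $A_n\ge n$ such that $[A_n,nA_n]$ contains no jump. We show that (7) fails. Implied constants in this appendix may depend on $k$, $\sigma$ and $f$.

### A. Rescaling the Tail

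Since $h(f(a))=a$, we have $f(a)\to\infty$ as $a\to\infty$. By (9), $f(a)\le2a+2\sigma$ for $a>0$. Comparing the minimizer $x=f(a)$ with $2x$ gives $k^2(2ax-3x^2)\le r(2x)=O(x^2)$ for large $a$. Hence $f(a)/a$ stays between positive constants for large $a$.

Call a sequence $R_n\to\infty$ *admissible* if, for every $\Lambda>1$, the range of $f$ contains $[R_n/\Lambda,\Lambda R_n]$ for all large $n$. By the preceding paragraph, $\sqrt nA_n$ is admissible. Subsequences and constant multiples of admissible sequences are admissible.

Let $\rho^2<\infty$, with $\rho\ge0$, be the supremum of $\limsup_nr(R_n)/R_n^2$ over admissible sequences. A diagonal argument gives an admissible sequence along which $r(R_n)/R_n^2\to\rho^2$. Fix it.

By Helly's theorem, we may assume that $g(R_ny)/R_n$ converges pointwise to a nondecreasing function $\bar g(y)$. Put $\bar\psi(y)=y-\bar g(y)$. Lemma 1(a) and dominated convergence give, for $y>0$,
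$$
\mathcal E(y):=\lim_n\frac1{R_n^2}\log\frac1{p(R_ny)}=\int_0^y\bar\psi .
$$
Since $p$ is bounded, $\mathcal E\ge0$. Dominated convergence also gives $r(R_nx)/R_n^2\to\bar\psi(x)^2$ at every continuity point of $\bar g$.

The function $\Psi(x)=x^2/2+r(x)/(2k^2)$ has a supporting line at every point in the range of $f$. Thus $\Psi(R_nx)/R_n^2$ is eventually convex on each compact subinterval of $(0,\infty)$. It converges on a dense set, and hence locally uniformly, to a convex function
$$
\bar\Psi(x)=x^2/2+\bar r(x)/(2k^2).
$$
The function $\bar r$ is continuous, equals $\bar\psi^2$ at continuity points of $\bar g$, and satisfies
$$
\bar r(x)\le\rho^2x^2,\qquad\bar r(1)=\rho^2.\tag{26}
$$
Let $\bar h$ be the left derivative of $\bar\Psi$. At points of differentiability, $h(R_nx)/R_n\to\bar h(x)\ge x/2$.

**Lemma 8.**

*(a) Let $\bar\Psi$ be differentiable at $x>0$, and put $a=\bar h(x)$. If $b>0$ and $\mathcal E(b)\ge a^2/(2\sigma^2)$, then*
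$$
(a-x)^2+\bar r(x)/k^2\le(a-b)^2 .
$$

*(b) If $\bar g$ is continuous at $y>0$ and $\bar g(y)>0$, then*
$$
\mathcal E(y)\ge\frac{\bar h(\bar g(y))^2}{2\sigma^2}+\frac{\bar\psi(y)^2}2 .
$$

*Proof.* (a) For large $n$, the point $R_nx$ attains the minimum defining $v(h(R_nx))$. Hence $v(R_na)^2/R_n^2\to(a-x)^2+\bar r(x)/k^2$, and Lemma 7 applies.

(b) For every real $w$,
$$
\log\mathbb E\big[e^{wR_nX}\,\big|\,Y=R_ny\big]=\int_{R_ny}^{R_n(y+w)}g=R_n^2\Big(\int_y^{y+w}\bar g+o(1)\Big).
$$
Chernoff's bound, with small $w$ of either sign, shows that $X/R_n\to\bar g(y)$ in conditional probability. Take a small $\delta>0$ such that $\bar\Psi$ is differentiable at $x'=\bar g(y)-\delta$. For large $n$,
$$
p(R_ny)\le2\,\mathbb P(X\ge R_nx')\max_{|x-\bar g(y)|\le\delta}\phi(R_n(y-x)).
$$
Here $\mathbb P(X\ge R_nx')=Q(h(R_nx')/\sigma)$. Take logarithms, let $n\to\infty$, and then let $\delta\downarrow0$. ∎

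### B. Constraints on the Limit

*Step 1: $\bar\psi=\sqrt{\bar r}$ on $(0,\infty)$.* Suppose that $\bar g(x)>x$ for some $x>0$. After increasing $x$ slightly, we may assume that $\bar g$ is continuous and $\bar\Psi$ is differentiable at $x$. Lemma 8(b) gives $\mathcal E(x)\ge\bar h(x)^2/(2\sigma^2)$. Lemma 8(a) with $b=x$ then gives $\bar r(x)=0$, contrary to $\bar r(x)=\bar\psi(x)^2>0$.

Thus $\bar\psi\ge0$. The monotone function $\bar g$ agrees with the continuous function $x-\sqrt{\bar r(x)}$ on a dense set, and hence everywhere. In particular, $\bar g$ is continuous and $0\le\bar\psi(y)\le\rho y$.

Also $\rho>0$. Otherwise $\bar g(1)=1$ and $\mathcal E(1)=0$, contrary to Lemma 8(b).

*Step 2: a bound on $\sigma$ in terms of $\rho$.* Put $\theta=\rho/\sqrt{k^2+\rho^2}$. By (26), a parabola touches the convex function $\bar\Psi$ from above at $1$. Hence $\bar\Psi$ is differentiable there, with
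$$
a:=\bar h(1)=1+\frac{\rho^2}{k^2}=\frac1{1-\theta^2},\qquad(a-1)^2+\frac{\bar r(1)}{k^2}=\theta^2a^2 .
$$
Let $b_0=a(1+\theta)=1/(1-\theta)$. Since $|a-b|<\theta a$ for $1\le b<b_0$, Lemma 8(a) implies
$$
\mathcal E(b)<\frac{a^2}{2\sigma^2},\qquad1\le b<b_0.\tag{27}
$$
By Lemma 8(b), $\bar g$ cannot take the value $1$ on $[1,b_0)$. Since $\bar g(1)=1-\rho<1$, we have $\bar\psi(y)>y-1$ on that interval. Therefore
$$
\frac{(b_0-1)^2}2\le\mathcal E(b_0)\le\frac{a^2}{2\sigma^2},
$$
which gives
$$
\sigma\le\frac a{b_0-1}=\frac1{\theta(1+\theta)}.\tag{28}
$$

*Step 3: $\rho\ge1-u_k^2$.* We may assume that $\rho<1$. Put $u=\sqrt{1-\rho}$. Since $\bar g(y)\ge u^2y$, there is a $y_1>1$ with $\bar g(y_1)=1$. Let $b=\min\{y_1,1/u\}$.

If $b=y_1$, Lemma 8(b) gives $\mathcal E(b)\ge a^2/(2\sigma^2)$. If $b=1/u$, the same lemma and the bound $\bar\psi(y)\le\rho y$ give
$$
\mathcal E(b)-\frac{a^2}{2\sigma^2}\ge\frac{(y_1-1)^2-\rho(y_1^2-u^{-2})}2=\frac{(uy_1-1/u)^2}2\ge0 .
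$$
In both cases, (27) forces $1/u\ge b\ge b_0$, that is, $\theta\le1-u$. By (21), $u\le u_k$, as claimed.

Finally, $\theta$ increases with $\rho$ and equals $1-u_k$ when $\rho=1-u_k^2$. Step 3 and (28) therefore give
$$
\sigma\le\frac1{(1-u_k)(2-u_k)},
$$
which contradicts (7). ∎
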